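# Sinkhorn Divergences with the Earth Mover's Cost Have No Spurious Local Minima in Dimensions One to Three

Claude

*Autonomous unpublished manuscript*

## Abstract

Sinkhorn divergences are positive definite and convex along mixtures. Descent algorithms, however, displace mass instead of mixing it, and convexity does not prevent them from getting trapped.

We study the ground cost $|x-y|$ on $\mathbb R^D$ for $D\le3$. For every regularization strength and every compactly supported target, we prove that the target is the only local minimizer under small displacements. For regular or finitely supported targets, all local minimizers among $N$-point clouds approach the target as $N$ grows. For regular targets, the gradient flow converges from every bounded, compactly supported density in dimensions one and two. In dimension three it converges if its trajectories come to rest, or if a rapidly vanishing jitter is added. The proofs rest on a maximum principle for the Yukawa potential.

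## 1 Introduction

Shape registration and generative modeling both fit a measure $\alpha$ to a target $\beta$ by moving the mass of $\alpha$ along the gradient of a loss. A standard choice is the Sinkhorn divergence (Genevay et al., 2018),
$$
S_\varepsilon(\alpha,\beta)=\mathrm{OT}_\varepsilon(\alpha,\beta)-\tfrac12\mathrm{OT}_\varepsilon(\alpha,\alpha)-\tfrac12\mathrm{OT}_\varepsilon(\beta,\beta),
$$
$$
\mathrm{OT}_\varepsilon(\alpha,\beta)=\min_{\pi_1=\alpha,\ \pi_2=\beta}\int|x-y|\,d\pi+\varepsilon\,\mathrm{KL}(\pi\,|\,\alpha\otimes\beta).
$$
Feydy et al. (2019) proved that $S_\varepsilon$ is positive definite, convex in each argument, and metrizes convergence in law. This identifies the global minimizer, but does not show that descent finds it. Their experiments, run with the cost $|x-y|$ on the line and in the plane, suggest that it does.

**Local minima.** Convexity gives the descent path $(1-t)\alpha+t\beta$. This path teleports a small mass over a long distance, which a system of particles cannot do. We therefore call $\alpha$ a *local minimizer* if, for some $\delta>0$,
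$$
S_\varepsilon(\alpha,\beta)\le S_\varepsilon(\alpha',\beta)\quad\text{whenever }W_\infty(\alpha,\alpha')<\delta ,
$$
where $W_p$ is the Wasserstein distance of order $p$. In words, no motion of the mass by less than $\delta$ decreases the loss.

### 1.1 Previous works

**Sinkhorn flows.** Carlier et al. (2024) proved that the gradient flow is well posed for smooth costs, and asked whether it reaches its target. For the quadratic cost, Hardion and Lacombe (2026) answered the question when both measures are Gaussian. Feng (2026) bounds the long-time distance to the target for general compactly supported laws. These flows now drive one-step generative models (He et al., 2026; Han et al., 2026). We know of no earlier theorem that excludes spurious local minima, or gives unconditional exact convergence, for a general class of targets at fixed $\varepsilon$.

**MMD flows.** Arbel et al. (2019) gave conditional guarantees for smooth kernels and proposed to inject noise. Global convergence is known for the Coulomb kernel on the torus, under conditions on the densities (Boufadène and Vialard, 2025; Chizat et al., 2026). The latter paper also proves local convergence for smoother kernels. Rosenzweig et al. (2026) study energy kernels, and Lin and Rigollet (2026) treat uniform targets. For an MMD the driving potential is linear in $\alpha-\beta$, whereas here it is defined by two nonlinear systems.

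**Interaction energies.** Our starting point is borrowed from Balagué et al. (2013): the potential of a $W_\infty$-local minimizer has a nonnegative Laplacian on its support. They used this fact to bound the dimension of the support.

### 1.2 Fitting a measure by descent

Let $\mathcal P_c$ be the set of compactly supported probability measures on $\mathbb R^D$. For $D\ge2$, we call $\beta\in\mathcal P_c$ *regular* if $\beta(B(x,s))\le As^\gamma$ for all balls, with some $A<\infty$ and $\gamma>1$. Bounded densities are regular, and so are area measures on compact smooth surfaces in $\mathbb R^3$. For $D=1$, regular means having a bounded density.

Let $V_\alpha$ be the first variation of $S_\varepsilon(\cdot,\beta)$ at $\alpha$. The gradient flow is
$$
\alpha_t=(X_t)_\#\alpha_0,\qquad \dot X_t=-\nabla V_{\alpha_t}(X_t),\qquad X_0=\mathrm{id}.\tag{1}
$$
We also allow a *jitter*. Given a summable sequence $\sigma_m\ge0$, at each time $m\varepsilon$, $m\ge1$, we convolve the current measure with the uniform law on $B(0,\sigma_m)$ and restart the flow. The choice $\sigma_m=0$ gives (1).

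### 1.3 Contributions

The three theorems below hold for $D\in\{1,2,3\}$ and every $\varepsilon>0$.

**Theorem 1.** *For every $\beta\in\mathcal P_c$, the only local minimizer of $S_\varepsilon(\cdot,\beta)$ in $\mathcal P_c$ is $\beta$.*

**Theorem 2.** *Let $\beta$ be regular or finitely supported. For each $N$, let $\alpha_N=\frac1N\sum_i\delta_{x_i}$, where $(x_1,\dots,x_N)$ is any local minimizer of the loss on $(\mathbb R^D)^N$. Then $W_1(\alpha_N,\beta)\to0$ and $S_\varepsilon(\alpha_N,\beta)\to0$.*

**Theorem 3.** *Let $\beta$ be regular, and let $\alpha_0\in\mathcal P_c$ have a bounded density. The flow has a unique global solution whose density is bounded on bounded time intervals. It satisfies $S_\varepsilon(\alpha_t,\beta)\to0$ and $\alpha_t\rightharpoonup\beta$ in each of the following cases:*

- *(a) $D\le2$, with or without jitter;*
- *(b) $D=3$, there is no jitter, and $\alpha_0$-almost every trajectory has a limit in $\mathbb R^3$;*
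- *(c) $D=3$ and $\log(1/\sigma_m)=o(\sqrt m)$.*

Case (b) is a conditional statement of the kind proved by Chizat and Bach (2018) for neural networks. Case (c) assumes nothing about the solution and allows $\sigma_m=\exp(-m^{1/3})$. By comparison, the general annealing guarantee for convex losses uses noise that decays logarithmically (Chizat, 2022).

We do not obtain rates, or unconditional convergence of the unperturbed flow when $D=3$. We make no claim for $D\ge4$ or for the quadratic cost.

## 2 Proof of Theorem 1

Rescaling space and time, we take $\varepsilon=1$ and write $S(\alpha)=S_1(\alpha,\beta)$. The target is supported in the closed ball $B_R$ centered at the origin. Section 2.1 holds for all $D\le3$. After it we take $D\in\{2,3\}$, and the line is treated in Appendix B.4.

### 2.1 Properties of the potentials

Let $k(z)=e^{-|z|}$. We write $K\lambda$ for the convolution of a kernel $K$ with a measure $\lambda$. We set $\nabla k(0)=0$ and define $\nabla(k\lambda)=(\nabla k)\lambda$, which is the usual gradient away from atoms.

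In exponential variables, the Sinkhorn equations for $(\alpha,\alpha)$ and $(\alpha,\beta)$ read
$$
v=k\mu,\quad \mu=\alpha/v;\qquad u=k\nu,\quad \nu=b\beta,\quad 1/b=k(\alpha/u).\tag{2}
$$
We normalize $\nu$ to have mass one, and put
$$
r=u/v,\qquad V=V_\alpha=-\log r .
$$
The functions $\log u$, $\log v$ and $\log b$ are $1$-Lipschitz, and $\iint k(x-y)\,d\mu\,d\mu=1$. Hence, summing over the unit cubes $Q$ of the integer grid,
$$
\sum_Q\mu(Q)^2\le C,\qquad \frac{k(x-y)}{u(x)},\ b(y)\in[e^{-2R},e^{2R}]\quad(x\in\mathbb R^D,\ y\in B_R).\tag{3}
$$

We use the following results of Feydy et al. (2019) on $\mathcal P_c$. System (2) has a solution, and $S$ is nonnegative and vanishes only at $\beta$. The functionals $\mathrm{OT}_1(\cdot,\beta)$ and $S$ are convex, with first variations $-\log u$ and $V$. In particular,
$$
\langle\alpha'-\alpha,V_\alpha\rangle\le S(\alpha')-S(\alpha)\le\langle\alpha'-\alpha,V_{\alpha'}\rangle ,\tag{4}
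$$
so $S$ is $2$-Lipschitz for $W_1$.

Limits of point clouds or of the flow may have unbounded support. The next two propositions, proved in Appendix B, let us handle them.

**Proposition 1.**

1. *System (2) has a unique solution for every probability measure $\alpha$.*
2. *If $\alpha_n\rightharpoonup\alpha$, then $u_n,v_n,b_n$ converge locally uniformly to $u,v,b$, and $\mu_n\to\mu$ vaguely. If $x_n\to x$ and $x$ is an atom of neither $\alpha$ nor $\beta$, then $\nabla u_n(x_n)\to\nabla u(x)$ and $\nabla v_n(x_n)\to\nabla v(x)$.*
3. *For two pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ with targets in $B_R$,*
$$
\operatorname{osc}_{B_R}\log(b/b')\le C_R\big(W_1(\alpha,\alpha')+W_1(\beta,\beta')\big).
$$

**Proposition 2.** *Let $\Phi(x)=\frac13(1+|x|^2)^{3/2}$. For all $\alpha\in\mathcal P_c$,*
$$
\int\nabla\Phi\cdot\nabla V_\alpha\,d\alpha\ge\tfrac12\int|x|^2d\alpha-C_R .
$$

### 2.2 Yukawa potentials and stable measures

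The argument starts from the identity
$$
(1-\Delta)k=Y,\qquad Y(z)=(D-1)\frac{e^{-|z|}}{|z|},\qquad Y(0)=+\infty .
$$
Equivalently, $k=G*Y$, where $G$ is the Green function of $1-\Delta$ on $\mathbb R^D$. For $D=2,3$,
$$
G(z)\ge c\,\frac{e^{-|z|}}{1+|z|}.\tag{5}
$$

Treating $|z|\le2|h|$ and $|z|>2|h|$ separately gives, for $|h|\le1$,
$$
|\nabla k(z+h)-\nabla k(z)|\le C|h|\,(1+|z|^{-1})e^{-|z|}.\tag{6}
$$
By dominated convergence, $\nabla V$ is thus differentiable wherever $Y\mu$ and $Y\nu$ are finite. At such points,
$$
\Delta V=q+|\nabla\log u|^2-|\nabla\log v|^2,\qquad q=\frac{Y\nu}{u}-\frac{Y\mu}{v}.\tag{7}
$$
If $\beta$ is regular, the functions $|x-\cdot|^{-1}$ are uniformly integrable for $\beta$. Then $Y\nu$ is continuous, $Y\nu_n\to Y\nu$ uniformly in Proposition 1(2), and (3) gives $Y\nu/u\le C$ for all $\alpha$.

Up to a constant, $Y$ is the Green function of $1-\Delta$ on $\mathbb R^3$, or its restriction to a plane. It therefore satisfies the classical domination principle, whose proof we recall in Appendix A.1.

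**Lemma 1.** *Let $\lambda,\sigma$ be finite positive measures with compact support. If $Y\lambda<\infty$ and $Y\lambda\le Y\sigma$ hold $\lambda$-almost everywhere, then $Y\lambda\le Y\sigma$ everywhere.*

The next definition is a weak form of the conditions $\nabla V=0$ and $\Delta V\ge0$ on the support.

**Definition 1.** Let $P=\{Y\mu=\infty\}$. A probability measure $\alpha$ is *stable* if

- (S1) $\nu\ge r\mu$ as measures on $P$;
- (S2) $Y\nu\ge r\,Y\mu$ at $\mu$-almost every point outside $P$;
- (S3) $\nabla V=0$ on $\operatorname{supp}\alpha\setminus B_R$.

All three theorems follow from the next statement.

**Proposition 3 (Rigidity).** *A stable measure is equal to $\beta$.*

*Proof.* **A global inequality.** For large $L>R$, let $\mu_L=\mu|_{B_L}$. Let $c_L>0$ be the minimum of $r$ on $\operatorname{supp}\mu_L$, attained at $x_L$.

By (S1), $\mu|_P$ is carried by $B_R$, and $\sigma=\nu-c_L\mu|_P$ is a positive measure. Put $\lambda=c_L\mu_L|_{P^c}$. By (S2), at $\lambda$-almost every point,
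$$
Y\sigma\ge c_LY\mu-c_LY(\mu|_P)\ge Y\lambda ,
$$
and $Y\lambda$ is finite there. Lemma 1 shows that
$$
w_L:=Y\nu-c_LY\mu_L\ge0\quad\text{Lebesgue-almost everywhere.}
$$

**Evaluation at the minimum.** We have $G*w_L=u-c_Lk\mu_L$ and $u(x_L)=c_Lv(x_L)$. Therefore
$$
(G*w_L)(x_L)=u(x_L)\,\tau_L,\qquad \tau_L=\frac1{v(x_L)}\int_{|y|>L}k(x_L-y)\,d\mu(y).
$$
Using (5) and $u(x)\le e^{R-|x|}$, we get
$$
\int w_L(z)\,\frac{e^{-|z|}}{1+|z|}\,dz\le C(1+|x_L|)\,\tau_L.\tag{8}
$$

**The tail.** We claim that the right side of (8) tends to zero along some sequence $L\to\infty$. This is clear if $x_L$ stays bounded along a sequence. Otherwise $|x_L|\to\infty$. Write $x=x_L$, and let $\theta(y)$ be the angle between $x$ and $x-y$.

By (S1), $\mu$ has no atom at $x$. The radial component of (S3) gives
$$
\frac1{v(x)}\int(1-\cos\theta)\,k(x-y)\,d\mu(y)=\frac1{u(x)}\int(1-\cos\theta)\,k(x-y)\,d\nu(y)\le\frac{R^2}{|x|^2},
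$$
because $1-\cos\theta\le\sin^2\theta\le R^2/|x|^2$ on $B_R$.

If $|y|\ge|x|$, then $\cos\theta\le|x-y|/(2|x|)$. So each $y$ outside $B_L$ satisfies $1-\cos\theta\ge\frac14$ or $|x-y|>\frac32|x|$. By (3), points of the second kind contribute at most $Ce^{-4|x|/3}$ to $v(x)$. Since $v(x)\ge v(0)e^{-|x|}$,
$$
\tau_L\le 4R^2|x|^{-2}+Ce^{-|x|/3},
$$
which proves the claim.

**Conclusion.** The numbers $c_L$ decrease to some $c\ge0$, and $w_L\to Y\nu-cY\mu$ almost everywhere. By (8) and Fatou's lemma, this nonnegative limit is zero. Convolving with $G$ gives $u=cv$, so $c>0$.

The Fourier transform of $k$ is a multiple of $(1+|\xi|^2)^{-(D+1)/2}$, so convolution with $k$ is injective on tempered measures. Hence $\nu=c\mu$. Finally, (2) gives
$$
\beta=k(\alpha/u)\cdot\nu=(v/c)\cdot c\mu=\alpha.\qquad\square
$$

### 2.3 Proof of the Theorem

Let $\alpha\in\mathcal P_c$ be a local minimizer, with radius $\delta$. We show that it is stable.

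Fix $x\in\operatorname{supp}\alpha$ and $|h|<\delta$. Translate by $h$ a fraction $t$ of the mass in $B(x,s)$. Apply (4) and Proposition 1(2), letting $t\to0$ and then $s\to0$. This gives $V(x+h)\ge V(x)$, that is,
$$
u-r(x)v\le0\ \text{ on }B(x,\delta),\quad\text{with equality at }x.\tag{9}
$$

Since $\beta$ is arbitrary, $u$ and $v$ need not be twice differentiable at $x$, so we average over spheres. Let $g_s$ be the Dirichlet Green function of $1-\Delta$ on $B(0,s)$ with pole $0$, extended by zero. It is nonnegative, radial and nonincreasing. It satisfies $(1-\Delta)g_s=\delta_0-\omega_s$ for a positive measure $\omega_s$ on the sphere, so $g_s*Y=k-\omega_s*k$. Put $Y_s=(g_s*Y)/\int g_s$. Then (9) yields
$$
Y_s\nu(x)\ge r(x)\,Y_s\mu(x)\qquad(s<\delta).\tag{10}
$$

The kernel $Y_s$ is continuous, radial and nonincreasing, and tends pointwise to $Y$ as $s\to0$. It is a mixture of averages of $Y$ over balls, so $Y_s(z)\le C/|z|$. Dominated convergence or Fatou's lemma gives $Y_s\mu(x)\to Y\mu(x)$ and $Y_s\nu(x)\to Y\nu(x)$ in $[0,\infty]$. Thus (10) implies (S2).

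For (S1), let $a$ be the density with respect to $\mu$ of the absolutely continuous part of $\nu$. By the Besicovitch differentiation theorem, $\nu(B(x,t))/\mu(B(x,t))\to a(x)$ as $t\to0$, for $\mu$-almost every $x$. The set $\{Y_s>\ell\}$ is a centered ball of radius at most $C/\ell$. Integrating over $\ell$, we get, for each $\eta>0$,
$$
Y_s\nu(x)\le(a(x)+\eta)\,Y_s\mu(x)+C_{x,\eta}\quad\text{uniformly in }s .
$$
If $x\in P$, then $Y_s\mu(x)\to\infty$, and (10) forces $a(x)\ge r(x)$. This is (S1).

In particular $\mu$ has no atom outside $B_R$. So $V$ is differentiable there, and (9) gives (S3). Proposition 3 concludes the proof. $\square$

## 3 Point clouds

We now prove Theorem 2. Only moves of a single particle are needed.

### 3.1 Optimality conditions for one particle

Let $\alpha=\frac1N\sum_j\delta_{x_j}$ be a locally minimizing cloud with $N\ge2$, and let $m_j=1/(Nv(x_j))$. Fix a particle $x=x_i$ and set
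$$
\tilde\mu=\sum_{j\ne i}m_j\delta_{x_j},\qquad\tilde v=k\tilde\mu,\qquad p=\frac{m_i}{v(x)}=1-\frac{\tilde v(x)}{v(x)}.
$$
Let $\alpha'$ be the cloud, with points $x'_j$, obtained by moving this particle to $x+h$.

**The attractive term.** By convexity,
$$
N\big[\mathrm{OT}_1(\alpha',\beta)-\mathrm{OT}_1(\alpha,\beta)\big]\le-\log\frac{u_{\alpha'}(x+h)}{u_{\alpha'}(x)}\le-\log\frac{u(x+h)}{u(x)}+\frac{C|h|^2}N .
$$
For the second inequality, note that $\nabla\log u$ is an average of vectors of norm at most one, with weights proportional to $b(y)k(\cdot-y)$. Since $W_1(\alpha,\alpha')\le|h|/N$, Proposition 1(3) shows that $\log(u_{\alpha'}/u)$ is $(C|h|/N)$-Lipschitz.

**The repulsive term.** For any positive weights $m'_j$, weak duality gives
$$
-\tfrac12\mathrm{OT}_1(\alpha',\alpha')\le-\frac1N\sum_j\log(Nm'_j)+\frac12\sum_{j,l}m'_jm'_l\,k(x'_j-x'_l)-\frac12 ,
$$
with equality when $h=0$ and $m'=m$. Let $\ell=\log(\tilde v(x+h)/\tilde v(x))$, so that $|\ell|\le|h|$. Take $m'_i=m_ie^{-\ell}$ and keep the other weights. For $|h|\le\frac12$, the right side increases by
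$$
\frac1N\Big[\ell+\frac p2(e^{-2\ell}-1)\Big]\le\frac1N\big[(1-p)\ell+2p|h|^2\big].
$$

**Consequences.** Put $\eta=2p+C/N$. Local minimality gives, for small $h$,
$$
0\le-\log\frac{u(x+h)}{u(x)}+(1-p)\log\frac{\tilde v(x+h)}{\tilde v(x)}+\eta|h|^2.\tag{11}
$$
Add (11) for $h$ and $-h$. The only terms of order $|h|$ come from atoms at $x$, and they give
$$
\tilde\mu(\{x\})/v(x)\le\nu(\{x\})/u(x).\tag{12}
$$
If $x$ is not an atom of $\beta$, the particle is therefore alone at $x$, and the right side of (11) is twice differentiable at $h=0$. Its gradient vanishes, so $\nabla\log u(x)=(1-p)\nabla\log\tilde v(x)$. Its Laplacian is nonnegative and equals
$$
\frac{Y\nu(x)}{u(x)}-\frac{Y\tilde\mu(x)}{v(x)}-p-\frac p{1-p}|\nabla\log u(x)|^2+2D\eta .
$$
Every particle that is not on an atom of $\beta$ thus satisfies
$$
\nabla V(x)=0,\qquad\frac{Y\tilde\mu(x)}{v(x)}\le\frac{Y\nu(x)}{u(x)}+2D\eta.\tag{13}
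$$

### 3.2 Passing to the limit

By (13), $\nabla V_{\alpha_N}$ vanishes at all particles outside $B_R$, and it is bounded by $2$ at the others. Proposition 2 then bounds the second moments of $\alpha_N$. It suffices to show that every weak limit point $\alpha$ is stable. Along the corresponding subsequence, $\eta=O(1/N)$ for particles in a fixed bounded set.

**Away from the atoms of $\beta$.** Let $x\in\operatorname{supp}\alpha$ with $\beta(\{x\})=0$, and choose particles converging to $x$. On the left of the inequality in (13), replace $Y$ by $\min(Y,M)$. Letting $N\to\infty$ and then $M\to\infty$ gives
$$
r(x)\,Y\mu(x)\le Y\nu(x)<\infty .
$$
So $x$ is not an atom of $\alpha$, and Proposition 1(2) gives $\nabla V(x)=0$. This proves stability for regular targets.

**At an atom of $\beta$.** For finitely supported $\beta$, it remains to prove
$$
\mu(\{y\})/v(y)\le\nu(\{y\})/u(y)\tag{14}
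$$
at each common atom $y$ of $\alpha$ and $\beta$. We use an electrostatic inequality of Lieb, Sigal, Simon and Thirring (1988):

> For every $\kappa>0$ and all sufficiently large $n$, any $n$ distinct points $z_1,\dots,z_n$ of $\mathbb R^3\setminus\{0\}$ include a point $z_i$ with $\sum_{j\ne i}|z_i-z_j|^{-1}\ge(1-\kappa)\,n/|z_i|$.

Fix a small $s>0$ and count the particles in $B(y,s)\setminus\{y\}$. If this number is bounded along a subsequence, then (14) follows from (12).

Otherwise it tends to infinity. The electrostatic inequality, centered at $y$, provides a particle $x_i\ne y$ in this ball such that
$$
\sum_{j\ne i,\ x_j\in B(y,s)}\frac{|x_i-y|}{|x_i-x_j|}\ge(1-o(1))\,N\alpha_N(B(y,s)).
$$
Here each particle located at $y$ contributes exactly one. Multiply the inequality in (13) by $|x_i-y|/(D-1)$ and let $N\to\infty$. Since $\log u$ and $\log v$ are $1$-Lipschitz, we obtain
$$
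e^{-4s}\,\frac{\mu(\{y\})}{v(y)}\le e^{s}\,\frac{\nu(\{y\})}{u(y)}+Cs .
$$
Letting $s\to0$ proves (14).

By Proposition 3, $\alpha_N\rightharpoonup\beta$. The moment bound gives convergence in $W_1$, and (4) gives $S(\alpha_N)\to0$. $\square$

## 4 Gradient flows

We now prove Theorem 3. Existence and uniqueness are established in Appendix B.3.

Let $\rho_t$ be the density of $\alpha_t$, and put $V_t=V_{\alpha_t}$ and $\mathcal D_t=\int|\nabla V_t|^2d\alpha_t$. The speed is at most $2$, so $\alpha_t$ is supported in a ball of radius $C(1+t)$. Between jitters, (4) and Liouville's formula give
$$
\frac d{dt}S(\alpha_t)=-\mathcal D_t,\qquad\frac d{dt}\log\rho_t(X_t)=\Delta V_t(X_t).\tag{15}
$$
The $m$-th jitter increases $S$ by at most $2\sig_m$. Hence $S(\alpha_t)$ converges and $\int_0^\infty\mathcal D_t\,dt<\infty$.

**A limit of finite energy.** Set
$$
J_t=\int(\log\rho_t+\Phi)\,d\alpha_t,\qquad E_t=\int Y\mu_t\,d\mu_t+\tfrac12\int|x|^2d\alpha_t .
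$$
By (7), (15) and Proposition 2, we have $\dot J_t\le C-E_t$ between jitters. The $m$-th jitter does not increase the entropy. Being centered, it increases $\int\Phi\,d\alpha_t$ by at most $C(1+m)\sigma_m^2$. Since $J_t\ge-\log\int e^{-\Phi}$,
$$
\int_0^TE_t\,dt\le C(1+T).\tag{16}
$$

Split $[n^2,2n^2)$ into $n$ intervals of length $n$. By Markov's inequality, one of them, $I_n$, satisfies both
$$
\int_{I_n}E_t\,dt\le Cn,\qquad\int_{I_n}\mathcal D_t\,dt=o(1/n).
$$
The Cauchy–Schwarz inequality then gives
$$
\int_{I_n}\sqrt{\mathcal D_t}\,dt+\sum_{m\in I_n}\sigma_m\longrightarrow0.\tag{17}
$$

Choose $t_n\in I_n$ with $E_{t_n}$ bounded and $\mathcal D_{t_n}\to0$. Along a subsequence, $\alpha_{t_n}$ converges in $W_1$ to some $\alpha$. By lower semicontinuity, $\int Y\mu\,d\mu<\infty$. So $\alpha$ has no atoms and $\mu(P)=0$. Proposition 1(2) and the continuity of $\nabla V$ give
$$
\nabla V=0\quad\text{on }\operatorname{supp}\alpha.\tag{18}
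$$
Conditions (S1) and (S3) follow. It remains to prove (S2), namely that $q\ge0$ holds $\alpha$-almost everywhere.

**Case (a).** In the plane, a measure of finite Yukawa energy gives no mass to a Lipschitz curve. This has the following consequence, proved in Appendix A.2.

**Lemma 2.** *Let $D=2$, let $\int Y\mu\,d\mu<\infty$, and let $\psi$ be continuous. Then $\nabla\psi=0$ at $\mu$-almost every point where $\psi$ vanishes and is differentiable.*

Apply it to both components of $\nabla V$, which are differentiable outside $P$. We get $\Delta V=0$ $\alpha$-almost everywhere. By (7) and (18), this says that $q=0$.

**Case (b).** Now the whole flow converges weakly to $\alpha=(X_\infty)_\#\alpha_0$. Use (7), (18), Proposition 1(2) and the lower semicontinuity of $Y$. For $\alpha_0$-almost every $x$,
$$
\limsup_{t\to\infty}\Delta V_t(X_t(x))\le q(X_\infty(x)).
$$
If the right side is negative, then $\rho_t(X_t(x))$ decays exponentially, by (15).

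On the other hand, the support of $\alpha_m$ has volume at most $Cm^3$, so $\alpha_m(\{\rho_m\le m^{-5}\})\le Cm^{-2}$. By the Borel–Cantelli lemma, almost every trajectory satisfies $\rho_m(X_m(x))>m^{-5}$ for all large integers $m$. Hence $q\ge0$ $\alpha$-almost everywhere.

**Case (c).** Just after the $m$-th jitter, the density is at most $C\sigma_m^{-3}$. Since $\Delta V_t\le C$, it grows by a bounded factor before the next one. Therefore
$$
\Lambda_n:=1+\sup_{t\in I_n}\log^+\|\rho_t\|_\infty=o(n).
$$

Fix $0\le\varphi\in C_c^1$ and let $H_t=\int\varphi\,\rho_t\log\rho_t$. On $I_n$ we have $|H_t|\le C_\varphi\Lambda_n$. Between jitters,
$$
\dot H_t=\int\big(\varphi\,\Delta V_t-\log\rho_t\,\nabla\varphi\cdot\nabla V_t\big)\,d\alpha_t\le\int\varphi\,\Delta V_t\,d\alpha_t+C_\varphi\Lambda_n\sqrt{\mathcal D_t}.
$$
By Jensen's inequality, the $m$-th jitter increases $H_t$ by at most $C_\varphi\Lambda_n\sigma_m$. Integrating over $I_n$ and using (17),
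$$
\frac1n\int_{I_n}\!\int\varphi\,\Delta V_t\,d\alpha_t\,dt\ge-\frac{C_\varphi\Lambda_n}{n}\longrightarrow0 .
$$
So there are times $s_n\in I_n$ with $\int\varphi\,\Delta V_{s_n}d\alpha_{s_n}\ge-o(1)$. By (17), $\alpha_{s_n}$ also converges to $\alpha$.

Insert (7) in this integral. The subtracted term $\iint\varphi(x)Y(x-y)\,d\mu_{s_n}d\mu_{s_n}$ is lower semicontinuous, and the other terms converge. With (18), we get $\int\varphi\,q\,d\alpha\ge0$. Since $\varphi$ is arbitrary, (S2) holds.

**End of the proof.** In all three cases, Proposition 3 gives $\alpha=\beta$. Thus $S(\alpha_{t_n})\to0$, and so $S(\alpha_t)\to0$.

Let $(\mu_\beta,v_\beta)$ solve the symmetric system for $\beta$. Following Séjourné et al. (2019), insert the two symmetric potentials in the dual problem for $\mathrm{OT}_1(\alpha_t,\beta)$. With $\|\cdot\|_k$ the kernel norm, this gives
$$
S(\alpha_t)\ge1-\iint k\,d\mu_t\,d\mu_\beta=\tfrac12\|\mu_t-\mu_\beta\|_k^2\ge\tfrac12\|v_t-v_\beta\|_\infty^2 .
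$$
By (3), the measures $\mu_t$ are vaguely precompact, and each limit point $\mu'$ satisfies $k\mu'=v_\beta$. Hence $\mu'=\mu_\beta$. So $\alpha_t=v_t\mu_t$ converges vaguely to $\beta$, and weakly because both have mass one. $\square$

## 5 Conclusion

For the cost $|x-y|$ in dimension at most three, the Sinkhorn divergence has no spurious local minimum at any regularization strength. Second-order optimality compares two Yukawa potentials on the support of the model. The domination principle extends this comparison to the whole space, where it forces the model to equal the target.

The restriction on the dimension comes from this step: the operator $1-\Delta$ turns the Gibbs kernel into the Green function of three-dimensional space. Quantitative versions of Theorems 2 and 3, and the removal of the hypothesis in Theorem 3(b), are natural next questions.

## A Standard results

The two arguments below are classical; see Landkof (1972) and Mattila (1995).

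### A.1 The domination principle

We prove Lemma 1 in $\mathbb R^3$, viewing the plane as a subspace when $D=2$. By Egorov's theorem, $\lambda$ is exhausted by increasing compact sets $K$ on which $Y\lambda\le Y\sigma$ and
$$
\omega(s):=\sup_{x\in K}\int_{B(x,s)}|x-y|^{-1}d\lambda(y)\to0\qquad(s\to0).
$$
If $x$ is a point of $K$ nearest to $z$, then $|x-y|\le2|z-y|$ for all $y\in K$. So $\int_{K\cap B(z,s)}|z-y|^{-1}d\lambda\le2\omega(2s)$ for every $z$, and $Y(\lambda|_K)$ is continuous.

The function $w=Y\sigma-Y(\lambda|_K)$ is thus lower semicontinuous. It is nonnegative on $K$ and tends to zero at infinity. If it takes a negative value, it has a negative minimum at some $z\notin K$.

The mean of $Y(\cdot-y)$ over the sphere of center $z$ and radius $s$ is at most $\frac{\sinh s}sY(z-y)$, with equality when $|z-y|>s$. For small $s$, the mean of $w$ on that sphere is therefore at most $\frac{\sinh s}sw(z)<w(z)$. This is a contradiction. Letting $K$ increase proves the lemma. $\square$

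### A.2 Zero sets in the plane

We prove Lemma 2. For a unit vector $e$ and an integer $j$, let $Z_{e,j}$ be the closed set of zeros $x$ of $\psi$ such that
$$
|e\cdot(y-x)|\le\tfrac12|y-x|\quad\text{for every zero }y\text{ with }|y-x|<1/j .
$$
Every zero at which $\psi$ has a nonzero derivative belongs to some $Z_{e,j}$, with $e$ in a fixed countable dense set. It suffices to show that these sets are $\mu$-null.

Cut $Z_{e,j}$ into pieces of diameter less than $1/j$. On each piece, the projection onto $e^\perp$ is bi-Lipschitz. It sends the restriction of $\mu$ to a compactly supported measure $\lambda$ on a line with $\iint|s-t|^{-1}d\lambda\,d\lambda<\infty$.

If $\lambda\ne0$, the Cauchy–Schwarz inequality gives $(\lambda\otimes\lambda)(|s-t|\le\delta)\ge c\delta$ for $\delta\le1$. Integrating against $\delta^{-2}d\delta$ makes the energy infinite. Hence $\lambda=0$. $\square$

## B Proofs

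### B.1 Proof of Proposition 1

**Uniqueness.** Let $(\mu,v)$ and $(\mu',v')$ solve the symmetric system. Both measures have kernel norm one, so
$$
\int(v/v'+v'/v)\,d\alpha=2\iint k\,d\mu\,d\mu'\le2 .
$$
Hence $v=v'$ $\alpha$-almost everywhere, and $\mu=\mu'$.

The function $b$ is a fixed point of $\Psi(b)=1/k\big(\alpha/k(b\beta)\big)$. On $\mathbb R^D\times B_R$, the cross-ratios of the kernel $k(x-y)$ are at most $e^{4R}$. By Birkhoff's theorem (1957), $\Psi$ contracts $\operatorname{osc}_{B_R}\log(b/b')$ by a factor at most $\tanh R<1$. So the normalized fixed point is unique.

**Stability.** We argue as in Deligiannidis et al. (2024). The functions $k(x-y)/u(x)$ and $b(y)k(x-y)/u(x)$ are Lipschitz on $\mathbb R^D\times B_R$, and bounded above and below there, with constants depending only on $R$. Replacing $(\alpha,\beta)$ by $(\alpha',\beta')$ therefore changes $\log\Psi(b)$ by at most $C_R(W_1(\alpha,\alpha')+W_1(\beta,\beta'))$. The contraction property gives part 3.

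**Continuity and existence.** Let $\alpha_n\rightharpoonup\alpha$. By (3), $v_n\le C$. The Lipschitz bound on $\log v_n$ also gives
$$
v_n(x)^2\ge e^{-2}\alpha_n(B(x,1)),
$$
which is bounded below for large $n$ when $x\in\operatorname{supp}\alpha$. By the Arzelà–Ascoli theorem, $\log u_n$, $\log v_n$ and $\log b_n$ are locally uniformly precompact.

The bounds (3) let us pass to the limit in (2), and uniqueness identifies all limit points. Taking $\alpha_n\in\mathcal P_c$ proves existence for every $\alpha$. The gradients converge as stated because $\nabla k$ is bounded, decays exponentially, and is continuous away from the origin. $\square$

### B.2 Proof of Proposition 2

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, so that $\nabla\Phi=\langle x\rangle x$ and $\|\nabla^2\Phi\|\le2\langle x\rangle$. Let $M=\int\langle x\rangle^2d\alpha$ and $n(z)=z/|z|$, with $n(0)=0$.

For $y\in B_R$ we have $x\cdot n(x-y)\ge|x|-2R$. Thus
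$$
-\int\nabla\Phi\cdot\nabla\log u\,d\alpha\ge M-(2R+1)\sqrt M .
$$
The plan $\pi=k(x-y)\,\mu\otimes\mu$ is symmetric with marginals $\alpha$. By (3) and Young's convolution inequality on the grid, $\int|x-y|^2d\pi\le C$. Hence
$$
\Big|\int\nabla\Phi\cdot\nabla\log v\,d\alpha\Big|=\frac12\Big|\int(\nabla\Phi(x)-\nabla\Phi(y))\cdot n(x-y)\,d\pi\Big|\le C\sqrt M .
$$
Adding the two estimates proves the proposition. $\square$

### B.3 Well-posedness of the flow

For regular $\beta$, there is $C_0$ such that $\Delta V_\alpha\le C_0$ for every $\alpha\in\mathcal P_c$ with bounded density. This follows from (3) and (7). When $D=1$, (7) holds almost everywhere with $Y=2\delta_0$.

Fix $T$. Let $\mathcal A$ be the closed set of $X\in C([0,T];L^\infty(\alpha_0))$ such that $|X_t-\mathrm{id}|\le2t$ and $\alpha_t=(X_t)_\#\alpha_0$ has density at most $\|\rho_0\|_\infty e^{C_0t}$. For $X,X'\in\mathcal A$, put $\delta=|x-x'|+\|X_t-X'_t\|_\infty$. Then
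$$
\int|\nabla k(x-X_t)-\nabla k(x'-X'_t)|\,d\alpha_0\le C_T\delta .
$$
For $D\ge2$ this follows from (6). For $D=1$, the integrand is at most $\delta$ unless $|x-X_t|\le\delta$. In the same way, $\int|\nabla k(x-y)-\nabla k(x'-y)|\,d\beta(y)\le C|x-x'|$.

Apply Proposition 1(3) to the pairs $(\alpha_t,\beta)$ and $(\alpha_t,\alpha_t)$ and their primed versions, in a ball containing all the supports. Up to multiplicative constants, which do not affect $\nabla V$, the weights $b$ and $1/v$ change by at most $C_T\delta$. Hence, for $x,x'$ in a fixed bounded set,
$$
|\nabla V_{\alpha_t}(x)-\nabla V_{\alpha'_t}(x')|\le C_T\delta .
$$

Map $X\in\mathcal A$ to the flow of the field $-\nabla V_{\alpha_t}$. This flow has speed at most $2$ and Jacobian at least $e^{-C_0t}$, so it lies in $\mathcal A$. By Gronwall's lemma, an iterate of the map is a contraction. This gives existence and uniqueness, and the construction can be restarted after each jitter.

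For $D\ge2$, the singularity of $\nabla^2k$ is uniformly integrable against $\alpha_t$ and $\beta$. So $\nabla^2V_t(x)$ is continuous in $(t,x)$ between jitters, which justifies Liouville's formula in (15). $\square$

### B.4 Dimension one

On the line, $u''=u-2\nu$ and $v''=v-2\mu$. The function $W=u'v-uv'=-uvV'$ therefore satisfies
$$
W'=2(u\mu-v\nu).
$$

**Rigidity.** Suppose that $u\mu\le v\nu$. These two measures have the same finite mass, because $k$ is even, so they are equal. Then $W$ is constant, and it vanishes at infinity since $|W|\le2uv$. Thus $u=cv$, and $\alpha=\beta$ as at the end of the proof of Proposition 3.

**An interval estimate.** Let $I$ be a compact interval. Let $A$ be a closed set such that $W(x+)\le\eta$ and $W(x-)\ge-\eta$ on $A\cap I$. Integrating $W'$ between the extreme points of $A\cap I$ gives
$$
(u\mu-v\nu)(I)\le\eta+\alpha(I\setminus A)\,\sup_I r.\tag{19}
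$$

**Theorem 1.** Take $A=\operatorname{supp}\alpha$. By (9), whose proof is unchanged, (19) holds with $\eta=0$. Hence $u\mu\le v\nu$.

**Theorem 2.** Inequality (11) is unchanged. It still gives $V'=0$ at particles outside $B_R$, and hence the moment bound. Its one-sided derivatives give $W(x+)\le r(x)/N$ and $W(x-)\ge-r(x)/N$ at every particle. With $A=\operatorname{supp}\alpha_N$, the right side of (19) tends to zero, uniformly over intervals in a bounded set. Every limit point therefore satisfies $u\mu\le v\nu$.

**Theorem 3.** Repeat the proof of (16) with $J_t=\int\Phi\,d\alpha_t$ and $E_t=\frac12\int|x|^2d\alpha_t$. This gives times $t_n\to\infty$ with bounded second moments and $\mathcal D_{t_n}\to0$. Take $A=\{|V'_{t_n}|\le\mathcal D_{t_n}^{1/4}\}$, whose complement has $\alpha_{t_n}$-mass at most $\mathcal D_{t_n}^{1/2}$. By (19), every limit point satisfies $u\mu\le v\nu$, and so equals $\beta$. The last step of Section 4 concludes the proof. $\square$
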